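\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\supp}{supp}

\title{Nearly linear homometric sets in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We show that every tree on $n$ vertices has two disjoint sets of $n^{1-o(1)}$ vertices that determine the same multiset of pairwise distances. The best previous bound was of order $\sqrt n$. This determines the growth exponent in the problem of homometric sets in trees, and establishes the linear bound suggested by Fulek and Mitrovi\'c up to a factor $n^{o(1)}$. When the diameter is $o(\sqrt n/\log^{3/2}n)$, the two sets can be chosen to cover all but $o(n)$ vertices.
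\end{abstract}

\section{Introduction}\label{Intro}

Every graph in this paper is finite, simple and connected. The \emph{profile} of a vertex set $A$ in a graph $G$ is the multiset of distances in $G$ between the pairs of vertices of $A$. Two sets of the same size are \emph{homometric} if they have the same profile. The notion comes from crystallography, and its algebraic structure was described by Rosenblatt and Seymour~\cite{RosenblattSeymour1982}. Let $h(G)$ be the largest integer $k$ such that $G$ has two disjoint homometric sets of size $k$. The two halves of a path show that $h(G)\ge\lfloor m/2\rfloor$ whenever $G$ has a shortest path with $m$ vertices.

Albertson, Pach and Young~\cite{AlbertsonPachYoung2011} asked how small $h(G)$ can be for a graph on $n$ vertices. They proved that $h(G)=\Omega(\log n/\log\log n)$, and gave examples in which $h(G)$ is at most about $n/4$. Alon~\cite{Alon2016} improved the lower bound to $\Omega(\log^2n/(\log\log n)^2)$. For graphs of diameter two, a theorem of Bollob\'as, Kittipassorn, Narayanan and Scott~\cite{BollobasEtAl2015} gives $h(G)=n/2-o(n)$.

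The problem is already difficult for trees. Axenovich and \"Ozkahya~\cite{AxenovichOzkahya2013} proved that $h(T)\ge n^{1/3}-1$ for every tree $T$ on $n$ vertices. They also studied \emph{haircombs}, which consist of a path, called the spine, and vertex-disjoint paths (possibly trivial), one starting at each vertex of the spine. For these they obtained $h(T)=\Omega(\sqrt n)$. Fulek and Mitrovi\'c~\cite{FulekMitrovic2014} proved that $h(T)\ge\sqrt{n/2}-1/2$ for all trees and that $h(T)=\Omega(n^{2/3})$ for haircombs. At the end of their paper they expressed the following belief.

\begin{conjecture}[Fulek and Mitrovi\'c~\cite{FulekMitrovic2014}]\label{conj:linear}
There is a constant $c>0$ such that $h(T)\ge cn$ for every tree $T$ on $n\ge2$ vertices.
\end{conjecture}

The general bound in~\cite{FulekMitrovic2014} comes from pairing paths that start at siblings. This gives sets of order $n/D$ in a tree of diameter $D$, and Fulek and Mitrovi\'c showed that the pairing strategy cannot give more than order $\sqrt n$ in general. Our main result raises the exponent from $1/2$ to its optimal value $1$.

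\begin{theorem}\label{thm:main}
Every tree $T$ on $n$ vertices satisfies
\[
h(T)\ge n\exp\Bigl(-(1+o(1))\sqrt{\log n\log\log n}\Bigr),
\]
where the term $o(1)$ depends only on $n$. In particular, $h(T)=n^{1-o(1)}$.
\end{theorem}

We do not remove the factor $n^{o(1)}$, so Conjecture~\ref{conj:linear} itself is not proved here. We obtain sharper bounds for two classes of trees.

\begin{theorem}\label{thm:special}
There is an absolute constant $C$ such that the following hold for every tree $T$ on $n\ge2$ vertices.
\begin{itemize}
\item[(i)] If $T$ has diameter $D$, then $h(T)\ge n/2-C(nD)^{2/3}\log n$.
\item[(ii)] If $T$ is a haircomb, then $h(T)\ge n/(C\log n)$.
\end{itemize}
\end{theorem}

Thus Conjecture~\ref{conj:linear} holds, with the asymptotically optimal constant $1/2$, for trees of diameter $o(\sqrt n/\log^{3/2}n)$.

One step of the proof adapts an idea from the work of Liu and Zeng~\cite{LiuZeng2026} on equating maximum degrees. The idea, which builds on Caro, Shapira and Yuster~\cite{CaroShapiraYuster2014}, is to record each vertex by the vector of its contributions to a few distinguished vertices, and to equalize these contributions with a zero-sum lemma. For us the distinguished vertices are the one or two vertices that separate a piece of the tree from the rest, and the contributions are distances. This handles the vertices that do not lie above long descending paths. The second step, which resembles an argument in~\cite{LiuZeng2026}, is to sort the remaining objects and cut them into blocks of constant size. A narrow block can be balanced, and wide blocks use up the available range. We apply this to long paths hanging from a common path. The main new ingredient is an explicit identity that balances a narrow block, whatever the exact positions of its paths.

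It is convenient to encode a pair of disjoint sets $A,B\subseteq V(T)$ by the \emph{signed set} $\sigma\colon V(T)\to\{-1,0,1\}$ that equals $1$ on $A$, equals $-1$ on $B$ and vanishes elsewhere. Following~\cite{RosenblattSeymour1982}, we record distances by polynomials in a variable $z$. For a vertex $x$, put
\[
F_\sigma(x)=\sum_{u\in V(T)}\sigma(u)z^{d(u,x)},
\qquad
\delta(\sigma)=\sum_{v\in\supp\sigma}F_\sigma(v)=\sum_{u,v\in V(T)}\sigma(u)|\sigma(v)|z^{d(u,v)}.
\]
We say that $\sigma$ is \emph{balanced at $x$} if $F_\sigma(x)=0$, and we call $\delta(\sigma)$ the \emph{defect} of $\sigma$. In the last sum, the terms with $u\in A$ and $v\in B$ cancel those with $u\in B$ and $v\in A$. Hence the constant term of $\delta(\sigma)$ is $|A|-|B|$, and for $k\ge1$ the coefficient of $z^k$ is twice the difference between the multiplicities of $k$ in the profiles of $A$ and $B$. So $A$ and $B$ are homometric exactly when $\delta(\sigma)=0$, and in that case $h(T)\ge|\supp\sigma|/2$.

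\paragraph{Notation.}
Logarithms are natural unless a base is shown. The distance between $u$ and $v$ is $d(u,v)$, the length of a path is its number of edges, and $\supp\sigma=\{v:\sigma(v)\ne0\}$. Each tree $T$ is given a root, which is arbitrary unless specified. Every vertex counts as its own ancestor and descendant. The \emph{height} of a vertex is its largest distance to a descendant. We write $N(\ell)$ for the number of vertices of height exactly $\ell$, and $M(\ell)$ for the number of vertices of height at least $\ell$.

\section{Proof of the Main Theorem}

We begin with a zero-sum lemma. It takes the place of the Steinitz-type lemma used in~\cite{CaroShapiraYuster2014,LiuZeng2026}, whose bound is exponential in the dimension. Since we may choose signs, the standard pigeonhole argument suffices.

\begin{lemma}\label{lem:zero-sum}
Let $v_1,\dots,v_m$ be integer vectors whose subset sums take at most $Q$ distinct values. Then there are $\varepsilon_1,\dots,\varepsilon_m\in\{-1,0,1\}$, at most $\log_2Q$ of them zero, such that $\sum_i\varepsilon_iv_i=0$.
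\end{lemma}

\begin{proof}
Among all choices with $\sum_i\varepsilon_iv_i=0$, take one for which $Z=\{i:\varepsilon_i=0\}$ is smallest. If $2^{|Z|}>Q$, then two distinct sets $I,J\subseteq Z$ have the same sum. Setting $\varepsilon_i=1$ on $I\setminus J$ and $\varepsilon_i=-1$ on $J\setminus I$ keeps the sum zero and makes $Z$ smaller, a contradiction.
\end{proof}

If a vertex $x$ lies on every path from $y$ to $\supp\sigma$, then
\begin{equation}\label{eq:separator}
F_\sigma(y)=z^{d(x,y)}F_\sigma(x).
\end{equation}
Thus a signed set that is balanced at $x$ is also balanced at every such $y$. This will allow us to combine signed sets from different parts of the tree by means of the next lemma.

\begin{lemma}\label{lem:gluing}
Let $\sigma_1,\dots,\sigma_m$ be signed sets with pairwise disjoint supports. Suppose that $\sigma_i$ is balanced at every vertex of $\supp\sigma_j$ whenever $i\ne j$. Then, for all $\varepsilon_1,\dots,\varepsilon_m\in\{-1,0,1\}$,
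\[
\delta\Bigl(\sum_i\varepsilon_i\sigma_i\Bigr)=\sum_i\varepsilon_i\,\delta(\sigma_i).
\]
\end{lemma}

\begin{proof}
Put $\sigma=\sum_i\varepsilon_i\sigma_i$. For $v\in\supp\sigma_j$ we have $F_\sigma(v)=\varepsilon_jF_{\sigma_j}(v)$. Now sum over all $v\in\supp\sigma_j$ and all $j$ with $\varepsilon_j\ne0$.
\end{proof}

The following lemma deals with trees in which few vertices have large height.

\begin{lemma}\label{lem:short}
There is an absolute constant $c_1$ such that, for every tree $T$ on $n\ge2$ vertices and every integer $\ell$ with $1\le\ell\le n$,
\[
h(T)\ge\frac n2-c_1\bigl(M(\ell)+(n\ell)^{2/3}\bigr)\log n.
\]
\end{lemma}

\begin{proof}
Set $s=\lceil(n\ell)^{1/3}\rceil$, so that $1\le s\le n$. We first cut $T$ into pieces. Partitions of this kind are standard (see, e.g., \cite{Frederickson1997}), and we include the argument.

\begin{claim}\label{cl:pieces}
There are a set $X\subseteq V(T)$ with $|X|\le3n/s$ and a partition of $V(T)\setminus X$ into at most $7n/s$ pieces, each with one or two \emph{anchors} in $X$, such that every piece $P$ has the following properties.
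\begin{itemize}
\item[(a)] $|P|<2s$, and any two vertices of $P$ are at distance less than $2s$.
\item[(b)] The path from an anchor of $P$ to a vertex of $P$ lies in $P$, except for the anchor.
\item[(c)] For every $y\notin P$, some anchor of $P$ lies on all paths from $y$ to $P$.
\end{itemize}
\end{claim}

\begin{proof}
As long as at least $s$ vertices remain, choose a deepest vertex with at least $s$ remaining descendants, mark it, and delete these descendants. The set $X_0$ of marked vertices has size at most $n/s$, and every component of $T-X_0$ has fewer than $s$ vertices. Let $X$ consist of the root, the vertices of $X_0$, and the lowest common ancestors of all pairs in $X_0$. Then $X$ is closed under taking lowest common ancestors, and $|X|\le2|X_0|+1\le3n/s$.

Let $K$ be a component of $T-X$. The parent of the top vertex of $K$ belongs to $X$. Moreover, at most one vertex of $X$ has its parent in $K$, since the lowest common ancestor of two such vertices would lie in $K$. Hence $K$ has one or two neighbors in $X$.

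Make each component with two neighbors in $X$ a piece, with these neighbors as anchors. There are at most $|X|$ such components. For each $x\in X$, group the components whose only neighbor is $x$ greedily into pieces with anchor $x$, so that each piece has fewer than $2s$ vertices and all but at most one have at least $s$ vertices. The total number of pieces is at most $n/s+2|X|\le7n/s$. Properties (a)--(c) follow directly from the construction.
\end{proof}

Fix a piece $P$, and let $m_P$ be the number of its vertices of height at least $\ell$. Every path in $T$ is a union of two paths along which the height is strictly monotone, so it contains at most $2\ell$ vertices of height less than $\ell$. By (b), the distance from an anchor of $P$ to a vertex of $P$ therefore lies in $\{1,\dots,2\ell+m_P\}$.

Associate with $v\in P$ the $0$--$1$ vector that has a coordinate for each anchor $x$ of $P$ and each $k\in\{1,\dots,2\ell+m_P\}$, this coordinate being $1$ exactly when $d(v,x)=k$. The subset sums of these vectors take at most $(n+1)^{4\ell+2m_P}$ values. By Lemma~\ref{lem:zero-sum}, there is a signed set $\sigma_P$ supported in $P$ that is balanced at the anchors of $P$ and satisfies
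\[
|P\setminus\supp\sigma_P|\le(4\ell+2m_P)\log_2(n+1).
\]
By (c) and \eqref{eq:separator}, $\sigma_P$ is balanced at every vertex outside $P$.

It remains to cancel the defects. By (a), each $\delta(\sigma_P)$ has degree less than $2s$. A sum of the defects of distinct pieces has coefficients of absolute value at most $n^2$, so such sums take at most $(2n^2+1)^{2s}$ values. A second application of Lemma~\ref{lem:zero-sum} gives $\varepsilon_P\in\{-1,0,1\}$ with $\sum_P\varepsilon_P\delta(\sigma_P)=0$ and with $\varepsilon_P=0$ for at most $2s\log_2(2n^2+1)$ pieces. By Lemma~\ref{lem:gluing}, the signed set $\sigma=\sum_P\varepsilon_P\sigma_P$ has defect zero. Since $\sum_Pm_P\le M(\ell)$, we have
\[
n-|\supp\sigma|\le\frac{3n}{s}+\Bigl(\frac{28n\ell}{s}+2M(\ell)\Bigr)\log_2(n+1)+4s^2\log_2(2n^2+1).
\]
The lemma follows because $n/s\le n\ell/s\le(n\ell)^{2/3}$ and $s^2\le4(n\ell)^{2/3}$.
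\end{proof}

We now turn to long paths. The next lemma balances a narrow block of them. Its proof uses products of binomials $1-z^x$, as in the classical constructions for the Prouhet--Tarry--Escott problem.

\begin{lemma}\label{lem:narrow-block}
Let $\ell\ge1$, and let $P$ be a path of length at most $\ell/4$ in a tree $T$. Suppose that we are given $198$ paths, called \emph{legs}, that lie in different components of $T-V(P)$. Suppose that each leg has $\ell+1$ vertices, and that its first vertex is adjacent to a vertex of $P$, called its \emph{foot}. Then there is a signed set $\sigma$ supported on the legs such that $\delta(\sigma)=0$, $\sigma$ is balanced at both ends of $P$, and $|\supp\sigma|\ge2\ell/7$.
\end{lemma}

\begin{proof}
If two legs have the same foot, let $\sigma$ be $1$ on one of them and $-1$ on the other. Then $\delta(\sigma)=0$, and $\sigma$ is balanced at the common foot. By \eqref{eq:separator} it is balanced at both ends of $P$, and we are done.

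We may therefore assume that the feet are distinct. Identify the vertices of $P$ with consecutive integers. For six feet $p_1<\dots<p_6$, write
\[
a=p_2-p_1,\qquad b=p_3-p_2,\qquad a'=p_5-p_4,\qquad b'=p_6-p_5.
\]

\begin{claim}\label{cl:generic}
The six feet can be chosen so that each of the triples
\begin{equation}\label{eq:triples}
\begin{gathered}
(2b,a',b'),\qquad(2a+2b,a',b'),\qquad(2a,a',b'),\\
(2b',a,b),\qquad(2a'+2b',a,b),\qquad(2a',a,b)
\end{gathered}
\end{equation}
has eight distinct subset sums.
\end{claim}

\begin{proof}
A triple $(x,y,w)$ of positive integers has eight distinct subset sums if none of
\[
y-w,\quad x-y,\quad x-w,\quad x-y-w,\quad x-y+w,\quad x+y-w
\]
is zero. For the triples in \eqref{eq:triples}, the first expression is $a'-b'$ or $a-b$. So we need to avoid the zeros of $2+6\cdot5=32$ linear forms in $p_1,\dots,p_6$. None of these forms is identically zero, because $a,b,a',b'$ are linearly independent forms. Split the $198$ feet into six consecutive groups of $33$. A nonzero polynomial of degree $32$ in six variables cannot vanish on a product of six sets of size $33$. Applying this to the product of the $32$ forms, we can choose $p_i$ from the $i$th group as required.
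\end{proof}

Fix such feet, and call the leg with foot $p_i$ the $i$th leg. For each triple in \eqref{eq:triples}, the differences between its subset sums take at most $13$ positive values. This gives at most $78$ positive integers in total. Choosing elements greedily in increasing order, we find a set
\[
U\subseteq\{0,1,\dots,\lceil\ell/2\rceil-1\},\qquad|U|\ge\frac{\ell/2}{79}=\frac{\ell}{158},
\]
no two elements of which differ by one of these integers. Put
\[
u(z)=\sum_{j\in U}z^j,\qquad t=\lfloor\ell/4\rfloor+1,\qquad S_x=z^x-z^{-x},\qquad C_x=z^x+z^{-x},
\]
and define
\[
\varphi=z^t(1-z^{a'})(1-z^{b'})u,\qquad\varphi^+=z^t(1+z^{a'})(1+z^{b'})u,
\]
\[
f_1=S_b\,\varphi,\qquad f_2=-S_{a+b}\,\varphi,\qquad f_3=S_a\,\varphi.
\]
By Claim~\ref{cl:generic} and the choice of $U$, the $8|U|$ monomials obtained by expanding any one $f_i$ have distinct exponents. Hence all coefficients of $f_i$ lie in $\{-1,0,1\}$, and replacing them by their absolute values gives
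\[
f_1^+=C_b\,\varphi^+,\qquad f_2^+=C_{a+b}\,\varphi^+,\qquad f_3^+=C_a\,\varphi^+.
\]
Since $a+b+a'+b'\le\lfloor\ell/4\rfloor$, every exponent is at least $t-(a+b)\ge1$ and at most
\[
t+a+b+a'+b'+\lceil\ell/2\rceil-1\le2\lfloor\ell/4\rfloor+\lceil\ell/2\rceil\le\ell+1.
\]
We may therefore define a signed set $\tau$ on the first three legs by giving the $j$th vertex of the $i$th leg the coefficient of $z^j$ in $f_i$. It satisfies $|\supp\tau|=24|U|$.

\begin{claim}\label{cl:identity}
The signed set $\tau$ is balanced at $p_1$ and at $p_3$, and
\begin{equation}\label{eq:defect}
\delta(\tau)=2z^{2t}u^2\,(1-z^{2a})(1-z^{2b})(1-z^{2a'})(1-z^{2b'}).
\end{equation}
\end{claim}

\begin{proof}
Direct expansion gives
\begin{align}
F_\tau(p_1)&=f_1+z^af_2+z^{a+b}f_3=\bigl(S_b-z^aS_{a+b}+z^{a+b}S_a\bigr)\varphi=0,\label{eq:left}\\
F_\tau(p_3)&=z^{a+b}f_1+z^bf_2+f_3=\bigl(z^{a+b}S_b-z^bS_{a+b}+S_a\bigr)\varphi=0.\label{eq:right}
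\end{align}

We compute the defect in two parts. First consider ordered pairs of vertices on the same leg, say the $i$th. Their contribution to $\delta(\tau)$ is obtained from the Laurent polynomial $f_i(z)f_i^+(1/z)$ by replacing each $z^k$ with $z^{|k|}$. For the appropriate $x\in\{b,a+b,a\}$, we have
\[
f_i(z)f_i^+(1/z)=\pm S_{2x}S_{a'}S_{b'}\,u(z)u(1/z).
\]
This changes sign under $z\mapsto1/z$. Hence its constant term is zero and its coefficients at $z^k$ and $z^{-k}$ cancel, so these pairs contribute nothing.

For $i\ne j$, the $x$th vertex of the $i$th leg and the $y$th vertex of the $j$th leg are at distance $x+y+|p_i-p_j|$. Using \eqref{eq:left} and \eqref{eq:right}, we obtain
\begin{align*}
\delta(\tau)
&=f_1^+\bigl(z^af_2+z^{a+b}f_3\bigr)+f_3^+\bigl(z^{a+b}f_1+z^bf_2\bigr)+f_2^+\bigl(z^af_1+z^bf_3\bigr)\\
&=-f_1^+f_1-f_3^+f_3+f_2^+\bigl(z^af_1+z^bf_3\bigr)\\
&=\Bigl(-S_{2b}-S_{2a}+C_{a+b}\bigl(2z^{a+b}-C_{a-b}\bigr)\Bigr)\varphi\varphi^+\\
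&=\bigl(-S_{2b}-S_{2a}+2z^{2a+2b}+2-C_{2a}-C_{2b}\bigr)\varphi\varphi^+\\
&=2(1-z^{2a})(1-z^{2b})\,\varphi\varphi^+.
\end{align*}
Finally, $\varphi\varphi^+=z^{2t}(1-z^{2a'})(1-z^{2b'})u^2$, which proves \eqref{eq:defect}.
\end{proof}

Define $\tau'$ on the last three legs in the same way, with the same $t$ and $U$, but with the roles of $(a,b)$ and $(a',b')$ exchanged. Then $|\supp\tau'|=24|U|$, and $\tau'$ is balanced at $p_4$ and $p_6$. The right-hand side of \eqref{eq:defect} is unchanged by this exchange, so $\delta(\tau')=\delta(\tau)$.

Since $p_3<p_4$, equation \eqref{eq:separator} shows that $\tau$ is balanced at every vertex of $\supp\tau'$, that $\tau'$ is balanced at every vertex of $\supp\tau$, and that both are balanced at the ends of $P$. By Lemma~\ref{lem:gluing}, the signed set $\sigma=\tau-\tau'$ has defect zero. It is balanced at both ends of $P$, and
\[
|\supp\sigma|=48|U|\ge\frac{48\ell}{158}\ge\frac{2\ell}{7}.\qedhere
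\]
\end{proof}

For $\ell\ge1$, let $R_\ell$ be the set of vertices that have at least two descendants of height exactly $\ell$. This set is closed under taking ancestors. Call a vertex of $R_\ell$ \emph{terminal} if none of its children lies in $R_\ell$, and let $q(\ell)$ be the number of terminal vertices. The first inequality below is an instance of the pairing strategy of~\cite{AxenovichOzkahya2013,FulekMitrovic2014}.

\begin{lemma}\label{lem:one-height}
For every tree $T$ and every integer $\ell\ge1$,
\[
\ell\,q(\ell)\le h(T)\qquad\text{and}\qquad\ell\,N(\ell)\le1800\bigl(h(T)+|R_\ell|\bigr).
\]
\end{lemma}

\begin{proof}
If $N(\ell)\le1$, then $R_\ell$ is empty and $q(\ell)=0$. If moreover $N(\ell)=1$, then $T$ has a path with $\ell+1$ vertices, so $h(T)\ge\ell/2$. Both inequalities hold in these cases. We may thus assume that $N(\ell)\ge2$, so that the root belongs to $R_\ell$.

Let $x$ be a terminal vertex. It has height greater than $\ell$, and each of its children has at most one descendant of height $\ell$. Hence two of its children have height at least $\ell$. Take a descending path with $\ell+1$ vertices from each of these two children, and give the paths opposite signs. The resulting signed set has defect zero and is balanced at $x$. No terminal vertex is a descendant of another, so by \eqref{eq:separator} and Lemma~\ref{lem:gluing} the sum of these $q(\ell)$ signed sets has defect zero. This proves the first inequality.

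For each vertex $v$ of height $\ell$, let $p(v)$ be its lowest ancestor in $R_\ell$, and let $w(v)$ be the child of $p(v)$ that is an ancestor of $v$. Since $w(v)\notin R_\ell$, the vertex $v$ is its only descendant of height $\ell$. So the vertices $w(v)$ are distinct. As they lie outside $R_\ell$ and their parents lie in $R_\ell$, their sets of descendants are pairwise disjoint and avoid $R_\ell$. Choose a descending path with $\ell+1$ vertices starting at $w(v)$, and call it a leg with foot $p(v)$. There are $N(\ell)$ legs.

For each vertex of $R_\ell$ with at least two children in $R_\ell$, remove the edges to these children. This splits $R_\ell$ into descending paths, which we call \emph{segments}. The lowest vertex of a segment is terminal or has at least two children in $R_\ell$, so there are at most $2q(\ell)-1$ segments. A path that reaches a segment from another vertex of $R_\ell$ enters it at one of its ends.

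For each segment, sort the legs with feet on it by the depth of their feet, breaking ties arbitrarily. Cut this list into \emph{blocks} of $198$ consecutive legs, discarding fewer than $198$ legs. The total number of blocks is at least $N(\ell)/198-2q(\ell)$. The \emph{span} of a block is the path between its first and last feet. A block is \emph{narrow} if its span has length at most $\ell/4$, and \emph{wide} otherwise. The spans are edge-disjoint paths in the subtree induced by $R_\ell$, so at most $4|R_\ell|/\ell$ blocks are wide.

For every narrow block $B$, Lemma~\ref{lem:narrow-block} gives a signed set $\sigma_B$ on the legs of $B$ that has defect zero, is balanced at both ends of the span, and has support of size at least $2\ell/7$. Let $y$ be a vertex on a leg outside $B$. The foot of this leg lies on another segment, or it lies on the same segment and is not an interior vertex of the span of $B$. In both cases, one end of the span lies on every path from $y$ to a leg of $B$. By \eqref{eq:separator}, $\sigma_B$ is balanced at $y$. Lemma~\ref{lem:gluing} now shows that the sum of the $\sigma_B$ over all narrow blocks has defect zero. Therefore
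\[
h(T)\ge\frac\ell7\Bigl(\frac{N(\ell)}{198}-2q(\ell)-\frac{4|R_\ell|}{\ell}\Bigr).
\]
Together with $\ell q(\ell)\le h(T)$, this gives $\ell N(\ell)\le198\bigl(9h(T)+4|R_\ell|\bigr)$, which implies the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
For (i), apply Lemma~\ref{lem:short} with $\ell=D+1$. Then $\ell\le\min\{n,2D\}$ and $M(\ell)=0$.

For (ii), root $T$ at an end of the spine and write $h=h(T)\ge1$. The spine has at most $2h+1\le3h$ vertices. The descendants of a vertex outside the spine form a descending path, so $R_\ell$ is contained in the spine for every $\ell\ge1$. Lemma~\ref{lem:one-height} gives $N(\ell)\le7200h/\ell$ for $\ell\ge1$. Also, $N(0)$ is at most the number of vertices of the spine. Hence
\[
n=\sum_{\ell=0}^{n-1}N(\ell)\le3h+7200h(1+\log n).\qedhere
\]
\end{proof}

In a general tree, $R_\ell$ may be much larger than $h(T)$. However, apart from a part controlled by $q(\ell)$, it consists of vertices of height far greater than $\ell$. This leads to a recursion.

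\begin{lemma}\label{lem:recursion}
There is an absolute constant $c_2$ such that, for every tree $T$ and all integers $k\ge1$ and $\Lambda\ge3$,
\[
M(k)+2\Lambda h(T)\le c_2\log\Lambda\cdot\bigl(M(\Lambda k)+2\Lambda h(T)\bigr).
\]
\end{lemma}

\begin{proof}
Write $h=h(T)$ and $L=\Lambda k$, and let $k\le\ell<L$. Every vertex of $R_\ell$ of height less than $L$ has a terminal descendant at distance less than $L$. Each terminal vertex has at most $L$ ancestors at distance less than $L$. By the first inequality of Lemma~\ref{lem:one-height},
\[
|R_\ell|\le M(L)+Lq(\ell)\le M(L)+\frac{Lh}{\ell}\le M(L)+\Lambda h.
\]
The second inequality of that lemma then gives $N(\ell)\le1800\bigl(M(L)+2\Lambda h\bigr)/\ell$. Since $\sum_{\ell=k}^{L-1}1/\ell\le1+\log\Lambda\le2\log\Lambda$, we obtain
\[
M(k)=M(L)+\sum_{\ell=k}^{L-1}N(\ell)\le M(L)+3600\log\Lambda\cdot\bigl(M(L)+2\Lambda h\bigr).
\]
Adding $2\Lambda h$ to both sides proves the lemma with $c_2=3601$.
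\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a tree on $n$ vertices, where $n$ is large, and write $h=h(T)$. We may assume that $h<n/4$. Put $\ell_0=\lfloor\sqrt n/\log^2n\rfloor$. Then $(n\ell_0)^{2/3}\log n\le n/(\log n)^{1/3}$, so Lemma~\ref{lem:short} yields
\begin{equation}\label{eq:start}
M(\ell_0)\ge\frac{n}{8c_1\log n}.
\end{equation}
Set
\[
\Lambda=\Bigl\lceil\exp\Bigl(\tfrac12\sqrt{\log n\log\log n}\Bigr)\Bigr\rceil,
\qquad
J=\Bigl\lceil\frac{\log(n/\ell_0)}{\log\Lambda}\Bigr\rceil.
\]
Since $\Lambda^J\ell_0\ge n$, we have $M(\Lambda^J\ell_0)=0$. Applying Lemma~\ref{lem:recursion} with $k=\ell_0,\Lambda\ell_0,\dots,\Lambda^{J-1}\ell_0$ gives
\begin{equation}\label{eq:end}
M(\ell_0)\le(c_2\log\Lambda)^J\cdot2\Lambda h.
\end{equation}
We have $J=(1+o(1))\sqrt{\log n/\log\log n}$ and $\log(c_2\log\Lambda)=(\frac12+o(1))\log\log n$. Thus each of $\Lambda$ and $(c_2\log\Lambda)^J$ equals $\exp\bigl((\frac12+o(1))\sqrt{\log n\log\log n}\bigr)$. Combining \eqref{eq:start} and \eqref{eq:end}, we conclude that
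\[
h\ge\frac{n}{16c_1\Lambda(c_2\log\Lambda)^J\log n}
=n\exp\Bigl(-(1+o(1))\sqrt{\log n\log\log n}\Bigr).\qedhere
\]
\end{proof}

\section*{Declaration on the Use of Generative AI}
The proofs and the text of this paper were produced by a generative AI model.

\end{document}
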